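# Ward identities in the $\mathfrak{sl}_3$ boundary Toda conformal field theory: a proof by residues and a boundary anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerclé and Huguenin have stated local Ward identities for the stress-energy tensor and the spin-three current of the $\mathfrak{sl}_3$ Toda theory on the half-plane. We derive such identities from the residue theorem and one integration by parts. For boundary cosmological constants that vanish or have positive real part, this gives their conformal identity. It gives their spin-three identity when these constants vanish.

In general the spin-three identity has an additional term, which we compute for $\gamma<1$. This term can be nonzero, so their statement is false in its full generality. It vanishes at the value of the boundary constants known in physics to preserve the symmetry.

## 1. Introduction

### 1.1. Spin-three symmetry in the presence of a boundary

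**1.1.1. Symmetries in conformal field theory.** Since Belavin, Polyakov and Zamolodchikov [BPZ], two-dimensional conformal field theories have been studied through the constraints that symmetry puts on correlation functions. The basic constraints are the local Ward identities, which express a descendant field at one point through data at the other points. Zamolodchikov [Z] found that the stress-energy tensor $T$ may be accompanied by a current $W$ of spin three, with Ward identities of its own.

**1.1.2. Toda theory with a boundary.** The standard example is the $\mathfrak{sl}_3$ Toda theory. Let $e_1,e_2\in\mathbb R^2$ be the simple roots and $\omega_1,\omega_2$ the dual basis. For $\gamma\in(0,\sqrt2)$ put $q=\gamma+2/\gamma$ and $Q=q(\omega_1+\omega_2)$. On the upper half-plane $\mathbb H$ the potential is
$$\sum_{i=1}^2\Big(\mu_{B,i}\int_{\mathbb H}e^{\langle\gamma e_i,\Phi\rangle}d^2x+\int_{\mathbb R}\mu_i(x)\,e^{\langle\gamma e_i,\Phi\rangle/2}dx\Big),$$
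where $\mu_{B,i}>0$ and $\mu_i$ is constant between consecutive boundary insertions.

Physicists have found that higher-spin symmetry restricts the $\mu_i$. In the classical affine models they must all vanish or be fixed up to sign [CDRS, BCDR]. For the quantum conformal theory, Fateev [F, Section 5] gives the Neumann condition $\mu_i=0$ and the condition
$$\mu_i^2=\tfrac12\,\mu_{B,i}\cot(\pi\gamma^2/4),\qquad i=1,2. \tag{1.1}$$

**1.1.3. Probabilistic results.** The Ward identities on the sphere are due to Cerclé and Huang [CHu]. Cerclé and Huguenin constructed the boundary theory [CH0]. Theorem 1.1 of their paper [CH] asserts its local Ward identities with no relation between the $\mu_i$ and the $\mu_{B,i}$.

Let $Z=\langle V_\beta(t)\mathbf V\rangle$, where $t\in\mathbb R$ and $\mathbf V$ is a product of $N$ bulk and $M$ boundary vertex operators. List the insertions as $(z_k,\alpha_k)_{0\le k\le 2N+M}$: first $(t,\beta)$, then the bulk points, their conjugates with the same weights, and the boundary points. We assume the Seiberg bounds
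$$\Big\langle\tfrac12\sum_{k\ge0}\alpha_k-Q,\omega_i\Big\rangle>0,\qquad\langle\alpha_k-Q,e_i\rangle<0,$$
and that each value of $\mu_i$ is zero or has positive real part.

Write $\mathcal L^{(k)}_{-n}$ and $\mathcal W^{(k)}_{-n}$ for the correlation functions with a descendant at $z_k$ (Definition 3.1). The numbers $\Delta_\alpha$ and $w(\alpha)$ are recalled in Section 2.3, and $\hat\imath=3-i$.

**Theorem 1.1.** *The descendants exist. For $n\ge2$, in the sense of weak derivatives,*
$$\mathcal L^{(0)}_{-n}=\sum_{k\ge1}\Big(\frac{-\partial_{z_k}}{(z_k-t)^{n-1}}+\frac{(n-1)\Delta_{\alpha_k}}{(z_k-t)^n}\Big)Z. \tag{1.2}$$
*For $n\ge3$,*
$$\mathcal W^{(0)}_{-n}=\sum_{k\ge1}\Big(\frac{-\mathcal W^{(k)}_{-2}}{(z_k-t)^{n-2}}+\frac{(n-2)\mathcal W^{(k)}_{-1}}{(z_k-t)^{n-1}}-\frac{(n-1)(n-2)w(\alpha_k)}{2(z_k-t)^n}Z\Big)-\mathfrak A_n, \tag{1.3}$$
*where $\mathfrak A_n$ is defined from an explicit function $g_n$ in (3.6). Moreover:*

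1. *If $\mu_1=\mu_2=0$, then $\mathfrak A_n=0$.*
2. *If $\gamma<1$, then $\mathfrak A_n$ is the improper integral $\int_{\mathbb R}g_n\,\mathfrak a$, where*
$$\mathfrak a(s)=2\gamma\kappa\sum_{i=1}^2(-1)^i\mu_{\hat\imath}(s)\Big(\mu_{B,i}-2\tan\big(\tfrac{\pi\gamma^2}4\big)\mu_i(s)^2\Big)U_i(s), \tag{1.4}$$
$$U_i(s)=\langle V_{3\gamma\omega_i}(s)V_\beta(t)\mathbf V\rangle,\qquad\kappa=\frac{\pi\,\Gamma(1-\gamma^2)}{\Gamma(1-\gamma^2/2)^2}.$$
*In particular $\mathfrak A_n=0$ under (1.1).*

Theorem 1.1 of [CH] consists of (1.2), and of (1.3) without $\mathfrak A_n$. Its descendants are defined by subtracting a remainder given by Stokes' formula, which we recall in Section 3.4.

**Theorem 1.2.** *That prescription gives the same Virasoro descendants as ours, and the same $W$-descendants when $\mu_1=\mu_2=0$.*

*Suppose instead that $\gamma<1$, $M=0$, $\mu_1=0$ and $\mu_2>0$. Then the spin-three identity of [CH] fails for all large even $n$, whatever values are given to $\mathcal W^{(k)}_{-1}$ and $\mathcal W^{(k)}_{-2}$.*

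### 1.2. Scope and method

**1.2.1. What is not proved.** We do not prove the theorem of [CH] at full strength, since by Theorem 1.2 it is false. Two further cases are left open:

- nonzero purely imaginary boundary constants, which [CH] allows;
- the value of $\mathfrak A_n$ when $\gamma\ge1$ and the $\mu_i$ do not both vanish.

We do not discuss analyticity in the weights, global identities, or the consequences for the sequel [CH2]. No lemma of [CH] is used.

**1.2.2. The method and its sources.** The proof in [CH] expands both sides into one-, two- and three-fold integrals and matches them term by term. Here each current is a rational function attached to a finite set of screening charges, and the Ward identity says that a sum of residues is zero. The residues at the screening charges form a total derivative. What remains is to compute its flux.

The splitting of the currents in Lemma 2.2 is the usual reason why they commute with screening operators [FL, FF]. Cerclé [C] proved Ward identities for Dotsenko–Fateev integrals on the sphere from this commutation and the poles of free-field correlation functions. That is the closest earlier argument.

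The use of test functions and divided differences comes from loop equations for log-gases, as in [J]. Lemma 2.3(b) is a variant of the fusion estimates of [KRV]. The term (1.4) arises in the same way as the boundary higher equations of motion of [BW]. For a different, geometric approach to the conformal identities of Liouville theory, see [WX].

## 2. The method and its technical estimates

### 2.1. The framework

**2.1.1. The field.** We have $|e_i|^2=2$ and $\langle e_1,e_2\rangle=-1$. Let $X$ be the $\mathbb R^2$-valued Gaussian free field, extended evenly to $\mathbb C$, whose independent coordinates have covariance
$$G(x,y)=G_0(x,y)+2\ln|x|_++2\ln|y|_+,\qquad G_0(x,y)=-\ln\big(|x-y||x-\bar y|\big).$$
Here $|x|_+=\max(|x|,1)$. The Toda field is $\Phi=X-2Q\ln|\cdot|_++\mathbf c$, with $\mathbf c\in\mathbb R^2$.

A subscript $\rho$ denotes convolution with $\eta_\rho=\rho^{-2}\eta(\cdot/\rho)$, where $\eta$ is a smooth, radial, compactly supported mollifier. We dilate $\eta$ so that $\iint\eta(x)\eta(y)\ln|x-y|=0$, which only fixes the units of the cosmological constants. The kernel $k_\rho=\eta_\rho*\eta_\rho*\frac1u$ is smooth and odd, and equals $1/u$ for $|u|\ge C\rho$. By rotation invariance $\partial^jk_\rho(0)=0$ for all $j\geq 0$.

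The vertex operator $V_\alpha(x)$ is $\rho^{|\alpha|^2/2}e^{\langle\alpha,\Phi_\rho(x)\rangle}$ for $x\in\mathbb H$ and $\rho^{|\alpha|^2/4}e^{\langle\alpha,\Phi_\rho(x)\rangle/2}$ for $x\in\mathbb R$.

**2.1.2. Screenings and charges.** As in [CH], let $\mathbb H_{\delta,\varepsilon}$ be $\{\operatorname{Im}x>\delta\}$ minus the discs of radius $\varepsilon$ around the bulk insertions. Let $\mathbb R_\varepsilon$ be $\mathbb R$ minus the intervals of radius $\varepsilon$ around the real insertions.

A *screening* of type $i$ is a pair $\mathbf x=(i,x)$ with $x\in\overline{\mathbb H}$. Let $\nu(d\mathbf x)$ be $\mu_{B,i}\,d^2x$ on $\mathbb H_{\delta,\varepsilon}$ and $\mu_i(x)\,dx$ on $\mathbb R_\varepsilon$. Put $\mathcal M(d\mathbf x)=V_{\gamma e_i}(x)\nu(d\mathbf x)$, with total mass $\mathcal M(1)$. For a finite set $S$ of screenings, define
$$\langle F\rangle=\int_{\mathbb R^2}e^{-\langle Q,\mathbf c\rangle}\,\mathbb E\big[Fe^{-\mathcal M(1)}\big]d\mathbf c,\qquad\Psi(S)=\Big\langle\prod_{(i,x)\in S}V_{\gamma e_i}(x)\,V_\beta(t)\mathbf V\Big\rangle.$$
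The limit $\rho\to0$ is understood unless we say otherwise. The cutoffs $\delta,\varepsilon$ are removed afterwards, in any order. In Theorem 1.1 they have been removed.

The set $S$ determines a list of *charges* $(x_b,\lambda_b)$ in $\mathbb C$. It consists of the insertions $(z_k,\alpha_k)$, a charge $\gamma e_i$ at $x$ for each $(i,x)\in S$, and a second one at $\bar x$ if $x\notin\mathbb R$. We write $\partial_{x_b}$ for the Wirtinger derivative if $x_b\notin\mathbb R$, and for the ordinary derivative if $x_b\in\mathbb R$.

With $\mathbf s=\frac12\sum_b\lambda_b-Q$, Girsanov's theorem gives
$$\Psi(S)=\prod_{a<b}|x_a-x_b|^{-\langle\lambda_a,\lambda_b\rangle/2}\prod_b|x_b|_+^{\langle\lambda_b,\mathbf s\rangle}\int e^{\langle\mathbf s,\mathbf c\rangle}\,\mathbb E\big[e^{-\mathcal M^S(1)}\big]d\mathbf c, \tag{2.1}$$
where $\mathcal M^S$ is built from the field shifted by $\frac12\sum_b\lambda_bG(\cdot,x_b)$. Let $\Pi(S)$ be the part of the first product that involves only screening charges.

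**2.1.3. Gaussian multiplicative chaos.** We use two standard facts [Be, RV, HRV], which also underlie the construction of the model in [CH0].

- **(G1)** Suppose that $\langle\lambda_b-Q,e_i\rangle<0$ for all $b$ and $i$, as holds for screening charges. As $\rho\to0$, the shifted measure converges weakly in probability, total mass included, and Girsanov's formula holds for the limit. The limit has no atoms. It is the restriction of a measure that does not depend on $(\delta,\varepsilon)$ and has almost surely finite total variation.
- **(G2)** The chaos mass of a disc has negative moments of all orders. By Kahane's inequality, they are bounded uniformly in $\rho$ and under bounded changes of the covariance.

Constants below are locally uniform in the $z_k$. They do not depend on small cutoffs, except where the cutoffs are said to be fixed.

Our assumption on $\mu_i$ gives $|\mathcal M|\le C\operatorname{Re}\mathcal M$, hence $|\mathcal M|(1)^m|e^{-\mathcal M(1)}|\le Ce^{-\operatorname{Re}\mathcal M(1)/2}$. If $\Psi^*$ denotes $\Psi$ with $\nu$ replaced by $\frac12\operatorname{Re}\nu$, it follows that
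$$\int|\Psi(S\cup\{\mathbf y_1,\dots,\mathbf y_m\})|\,d|\nu|^{\otimes m}\le C\,\Psi^*(S)\qquad(m\ge0). \tag{2.2}$$

For $|S|\le3$, we can choose from a fixed finite family a disc $B_0\subset\mathbb H_{\delta,\varepsilon}$ at distance at least $1/C$ from all charges. The shift is bounded on $B_0$. If we keep only the potential in $B_0$ and integrate over $\mathbf c$, we obtain $C\prod_iM_i(B_0)^{-\langle\mathbf s,\omega_i\rangle/\gamma}$, where $M_i$ is the chaos of $\gamma\langle e_i,X\rangle$. By (G2) this has bounded moments.

With (G1), this bound shows that $\int F\,\Psi\,d\nu^{\otimes m}$ converges in two situations:

- as $\delta,\varepsilon\to0$, for bounded measurable $F$;
- as $\rho\to0$, for uniformly bounded continuous $F$ that converge locally uniformly off the diagonals.

### 2.2. Gaussian integration by parts

We consider functions $P(S)=\sum_{S'\subset S}P^\circ(S')$ whose *kernel* $P^\circ$ vanishes on all large enough sets. The kernel is determined by $P$. Put
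$$[P]=\sum_{m\ge0}\frac{(-1)^m}{m!}\int P^\circ\,\Psi\;d\nu^{\otimes m}.$$
Define $[P]_{\mathbf x}$ in the same way, with $\Psi(\{\mathbf x\}\cup\cdot)$ in place of $\Psi$. Directly from the definition,
$$\Big[\sum_{\mathbf x\in S}F(\mathbf x,S\setminus\{\mathbf x\})\Big]=-\int[F(\mathbf x,\cdot)]_{\mathbf x}\,\nu(d\mathbf x). \tag{2.3}$$

To $S$ we attach the rational function
$$J(u)=\sum_b\frac{\lambda_b}{x_b-u}.$$
Let $J^{(a)}$ be the same sum without the term $b=a$. Let $J^{(a)}_\rho$ be its version with $k_\rho(x_b-u)$ in place of $1/(x_b-u)$.

**Lemma 2.1.** *Let $\rho>0$.*

*(a) Inserting a Wick polynomial in $2\partial\Phi_\rho(z_k),2\partial^2\Phi_\rho(z_k),\dots$ into $\langle V_\beta(t)\mathbf V\rangle$ gives $[P]$, where $P$ is the same polynomial in $J^{(k)}_\rho(z_k),\partial J^{(k)}_\rho(z_k),\dots$*

*(b) Let $x_a$ be a charge of $\mathbf x$. If $P$ and $\partial_{x_a}P$ have bounded kernels, then*
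$$\partial_{x_a}[P]_{\mathbf x}=\big[\partial_{x_a}P+\tfrac12\langle\lambda_a,J^{(a)}_\rho(x_a)\rangle P\big]_{\mathbf x},$$
*where $J$ is attached to $S\cup\{\mathbf x\}$.*

*Proof.* Let $\varphi$ be an $\mathbb R^2$-valued test function of integral zero, and $\mathbf m=\int\varphi\ln|\cdot|_+$. By Girsanov's theorem, inserting ${:}e^{(\Phi,\varphi)}{:}$ produces a factor $e^{-2\langle Q,\mathbf m\rangle}$ and shifts $\Phi$ by $G_0\varphi+2\mathbf m$. Translating $\mathbf c$ removes both the factor and the constant $2\mathbf m$.

The shift $G_0\varphi$ multiplies $V_\beta(t)\mathbf V$ by a constant $e^{h_0}$ and $V_{\gamma e_i}(x)$ by $e^{h(\mathbf x)}$. Here $h$ is bounded and
$$h_0+\sum_Sh=(H_\rho,\varphi),\qquad H=-\sum_b\lambda_b\ln|\cdot-x_b|.$$
The kernel of $P(S)e^{\sum_Sh}$ is $\sum_{S'\subset S}P^\circ(S')e^{\sum_{S'}h}\prod_{S\setminus S'}(e^h-1)$. The last product is exactly what the expansion of $e^{-\int(e^h-1)d\mathcal M}$ produces. So, to each order in $\varphi$, the insertion multiplies $P$ by $e^{(H_\rho,\varphi)}$.

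Now take for $\varphi$ linear combinations of derivatives of $\eta_\rho$, and use $2\partial H=J$ and $\partial^jk_\rho(0)=0$. This gives (a). It also gives (b), since $\partial_{x_a}V_{\gamma e_i}(x)=\langle\lambda_a,\partial\Phi_\rho(x_a)\rangle V_{\gamma e_i}(x)$ in the bulk and on the boundary. ∎

### 2.3. The currents and their residues

Let $h_1=\omega_1$, $h_2=\omega_2-\omega_1$, $h_3=-\omega_2$ and $J_j=\langle h_j,J\rangle$. The currents of [CH, Section 3.4], with $J$ substituted for $2\partial\Phi$, are
$$T=\tfrac12\langle Q,J'\rangle-\tfrac14\langle J,J\rangle,$$
$$W=\tfrac{q^2}2J_2''-\tfrac q2\big((J_2-J_1)'J_1+(J_3-J_2)'J_3\big)-J_1J_2J_3.$$
We write $\mathsf D$ for either current and $\sigma\in\{2,3\}$ for its spin. At a charge of weight $\alpha$, the current has a pole of order at most $\sigma$. The coefficient of order $\sigma$ is
$$\Delta_\alpha=\langle\tfrac\alpha2,Q-\tfrac\alpha2\rangle\ \text{ for }T,\qquad w(\alpha)=\prod_j\langle h_j,\alpha-Q\rangle\ \text{ for }W.$$

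In [CH], the regularized descendant of level $n$ is the Wick-ordered Laurent coefficient of the current, after the singularity of the insertion has been added to the field. By Lemma 2.1(a), its limit as $\rho\to0$ is
$$[\operatorname{Res}_{z_k}f\mathsf D],\qquad f(u)=(u-z_k)^{\sigma-1-n}. \tag{2.4}$$

Call a smooth function $g:\mathbb C\to\mathbb C$ *admissible* if it is holomorphic near the $z_k$, holomorphic and $O(1/u)$ near infinity, and satisfies $\bar\partial g=O((\operatorname{Im}u)^2)$. Define $\operatorname{Res}_{x_b}g\mathsf D$ by replacing $g$ with $\sum_{j\le2}\partial^jg(x_b)(u-x_b)^j/j!$. If $g$ has a pole at an insertion, take the ordinary residue there. Put
$$R^{\mathsf D}_g(S)=\sum_b\operatorname{Res}_{x_b}g\mathsf D.$$

Given a *velocity* $v_a(S)$ for each screening charge, define
$$\operatorname{Div}v=\sum_a\Big(\partial_{x_a}v_a+\tfrac12\langle\lambda_a,J^{(a)}(x_a)\rangle v_a\Big).$$
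The next lemma contains all the algebra behind the Ward identities.

**Lemma 2.2.** *We have $R^{\mathsf D}_g=\sum_k\operatorname{Res}_{z_k}g\mathsf D+\operatorname{Div}v^{\mathsf D}_g$, where a charge of type $i$ at $x$ has velocity*
$$v^T_g=g(x),\qquad v^W_g=-(-1)^i\big(q\,\partial g(x)+2g(x)\langle\omega_{\hat\imath},J(x)\rangle\big).$$

*Proof.* Put $J_\parallel=\langle e_i,J\rangle$, $J_\perp=\langle\omega_{\hat\imath},J\rangle$ and $T_i=\frac q4J_\parallel'-\frac18J_\parallel^2$. We claim that, modulo polynomials in $J_\perp$ and its derivatives,
$$T\equiv T_i,\qquad W\equiv(-1)^i\,(qT_i'-2J_\perp T_i). \tag{2.5}$$
For $i=1$, substitute $J_1=\frac12(J_\perp+J_\parallel)$, $J_2=\frac12(J_\perp-J_\parallel)$ and $J_3=-J_\perp$. This gives $T\equiv T_1$ and
$$W\equiv-\tfrac{q^2}4J_\parallel''+\tfrac q4J_\parallel J_\parallel'+\tfrac q2J_\perp J_\parallel'-\tfrac14J_\perp J_\parallel^2,$$
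which is (2.5). The map $(J_1,J_2,J_3)\mapsto-(J_3,J_2,J_1)$ exchanges the two types, fixes $T$ and changes the sign of $W$. This gives the case $i=2$.

At a charge $x_a$ of type $i$, the function $J_\perp$ is regular. Since $\gamma q-\gamma^2=2$,
$$T_i(u)=\frac1{(u-x_a)^2}+\frac{\frac12\langle\gamma e_i,J^{(a)}(x_a)\rangle}{u-x_a}+O(1).$$
Take residues in (2.5), using $\operatorname{Res}gT_i'=-\operatorname{Res}(\partial g)T_i$. At a real charge, admissibility ensures that the ordinary and Wirtinger derivatives of $g$ and of $\partial g$ agree. ∎

### 2.4. Estimates

Let $d(x)$ be the distance from $x$ to $\mathbb R\cup\{z_k\}_k$. Let $K\subset\overline{\mathbb H}$ be a compact set containing no insertion. For $p\in[0,1]$ put
$$\xi=(2+\gamma^2)p-2\gamma^2p^2=1+(2p-1)(1-\gamma^2p).$$

**Lemma 2.3.**

*(a) For at most three screenings in $K$, we have $\Psi^*\le C\,\Pi$. For $\rho>0$ this holds with $|x_a-x_b|+\rho$ in place of $|x_a-x_b|$.*

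*(b) Let $\mathbf x,\mathbf y$ have opposite types and lie in the closure of $\mathbb H_{\delta,\varepsilon}$. If $p=0$, or if $x,y\in K$, then*
$$\Psi^*(\mathbf x)\le C\,d(x)^{\xi-2},\qquad\Psi^*(\mathbf x,\mathbf y)\le C\big(d(x)d(y)\big)^{\xi-2}|x-\bar y|^{2\gamma^2p^2}.$$

*(c) Let $\gamma<1$ and $s\in K\cap\mathbb R$. Place screening charges of total weight $2\gamma e_i+\gamma e_{\hat\imath}=3\gamma\omega_i$ at the points $s+\tau u_a$, with the $u_a$ fixed and distinct. Then $\Psi/\Pi\to U_i(s)$ as $\tau\to0$. This holds at fixed cutoffs, with $U_i$ computed with these cutoffs, and also if the cutoffs tend to zero with $\tau$.*

*Proof.* (a) By Section 2.1.3, the integral in (2.1) is bounded.

(b) Let $\mathbf x$ have type 1, and write $d=d(x)$, $d'=d(y)$. Half of the disc $B(x,d/2)$ lies in $\mathbb H_{\delta,\varepsilon}$. Choose in that half a disc $B$ of radius $d/100$, at distance at least $d/100$ from $x$ and $y$. Choose $B'$ near $y$ in the same way.

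The functions $G(\cdot,x)$ and $G(\cdot,y)$ have bounded oscillation on $B$ and on $B'$. The averages $G(\cdot,B)$ and $G(\cdot,B')$ have bounded oscillation on $B(x,d/2)$ and on $B(y,d'/2)$. For the second statement, note that if $B'$ meets $B(x,3d/4)$ then $d'\asymp d$, because $d(\cdot)$ is 1-Lipschitz.

Work at small $\rho>0$, and remove the insertions by Girsanov's theorem. The deterministic part of the field then has bounded oscillation on $B(x,d/2)$ and is bounded on $K$. Let $Y=\gamma\langle e_1,X\rangle$, let $Y_B$ be its average on $B$, and put
$$A=\int_BV_{\gamma e_1},\qquad\zeta=d^{-2-\gamma^2}\int_B\rho^{\gamma^2}e^{Y_\rho-Y_B}.$$
For any fixed $c>0$, the inequality $e^{-cA}\le CA^{p-1}$ gives
$$V_{\gamma e_1}(x)e^{-cA}\le Ce^{p\gamma\langle e_1,\mathbf c\rangle}\,d^{(2+\gamma^2)(p-1)}\,\zeta^{p-1}\rho^{\gamma^2}e^{Y_\rho(x)-(1-p)Y_B}.$$
Do the same at $y$ with $Y'=\gamma\langle e_2,X\rangle$, and keep half of the potential on $B_0$ to integrate over $\mathbf c$. The Gaussian exponents add up to
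$$\mathcal N=(Y_\rho(x)-Y_B)+(Y'_\rho(y)-Y'_{B'})+p\,(Y_B+Y'_{B'}).$$

Removing $e^{\mathcal N}$ by Girsanov's theorem changes $\zeta$, $\zeta'$ and $M_i(B_0)$ by bounded factors. These variables have bounded negative moments by (G2), since $Y-Y_B$ has covariance $2\gamma^2\ln(d/|u-u'|)+O(1)$ on $B$. Hölder's inequality then yields
$$\Psi^*(\mathbf x,\mathbf y)\le C(dd')^{(2+\gamma^2)(p-1)}\rho^{2\gamma^2}e^{\operatorname{Var}\mathcal N/2}.$$

The covariances between the three parts of $\mathcal N$ are bounded above. For the first two parts this uses $\langle e_1,e_2\rangle<0$ and $G(x,y)\ge G(B,y)-C$, and everything else follows from the oscillation bounds. Hence
$$\tfrac12\operatorname{Var}\mathcal N\le\gamma^2\ln\frac{dd'}{\rho^2}+2\gamma^2p^2\ln\frac{|x-\bar y|}{dd'}+C.$$
This proves the second bound. Omitting $\mathbf y$ proves the first.

(c) In (2.1), the prefactor divided by $\Pi$ converges to the prefactor of $U_i(s)$. The weight $3\gamma\omega_i$ satisfies the condition in (G1), because $3\gamma<q$. Outside $B(s,C\tau)$, the density of $\mathcal M^S$ with respect to the measure defining $U_i(s)$ is bounded and tends to 1.

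The field $X$ is scale invariant modulo constants. So the bulk mass of type $j$ inside $B(s,C\tau)$ is at most
$$C\,\tau^{\gamma\langle Q-3\gamma\omega_i,e_j\rangle}e^{\gamma\langle e_j,X_\tau(s)+\mathbf c\rangle}\,\zeta,$$
where $\zeta$ is finite and its law does not depend on $\tau$. The boundary mass obeys the same bound with halved exponents. The power of $\tau$ is positive and $X_\tau(s)=O(\sqrt{\ln(1/\tau)})$ in probability, so both masses tend to zero. Dominated convergence concludes. ∎

We need admissible cutoffs. Let $\phi\in C_c^\infty(\mathbb R,[0,1])$ equal 1 near 0, and put
$$\chi(x+\mathrm iy)=\big(\phi(x)+\mathrm iy\phi'(x)-\tfrac12y^2\phi''(x)\big)\phi(y),$$
$$\chi_k(u)=\chi\Big(\frac{u-z_k}{r_0}\Big),\qquad\theta_m(u)=\chi(u/m)-\sum_k\chi\big(m(u-z_k)\big).$$
Here $r_0$ is small enough that the $\chi_k$ have disjoint supports, which avoid $\mathbb R$ when $z_k\notin\mathbb R$. The $\chi_k$, and the $\theta_m$ for large $m$, are admissible.

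**Lemma 2.4.** *For admissible $g$, the limit $\mathcal R^{\mathsf D}(g)=\lim_{\delta,\varepsilon\to0}[R^{\mathsf D}_g]$ exists. If $g=O(|u-z_k|^{\sigma-1})$ at every insertion, then the residues at the insertions do not depend on $S$, and*
$$\mathcal R^{\mathsf D}(g)=Z\sum_k\operatorname{Res}_{z_k}g\mathsf D+\lim_{m\to\infty}\mathcal R^{\mathsf D}(\theta_mg). \tag{2.6}$$

*Proof.* The current $\mathsf D$ is a linear combination of products of $\sigma$ factors $1/(u-x_b)$, with coefficients that depend only on the weights. So $R^{\mathsf D}_g$ is the same combination of divided differences $g[x_a,x_b]$ or $g[x_a,x_b,x_c]$, where $g[x,x]=\partial g(x)$. By Lemma 2.2, the kernel of $R^{\mathsf D}_{\theta_mg}$ converges pointwise to that of $\operatorname{Div}v^{\mathsf D}_g$. Both claims therefore follow if the kernels are integrable uniformly in $\delta$, $\varepsilon$ and $m$.

For $T$, the kernels are bounded by $C\|\nabla g\|_\infty$, and $\|\nabla(\theta_mg)\|_\infty$ stays bounded.

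For $W$, we use the norm $\|\nabla^2g\|_\infty+\|\bar\partial g/d^2\|_{L^2(\mathbb C)}$. It stays bounded along $\theta_mg$. Indeed, near an insertion $g\,\bar\partial\theta_m$ is $O(md^2)$ on a set of area $O(m^{-2})$, and near infinity it is $O(m^{-4}d^2)$ on a set of area $O(m^2)$.

Take three points whose diameter $D$ is positive, and let $x$ be any of them. By Taylor's formula, each first divided difference is within $|\bar\partial g(x)|+CD$ of $\partial g(x)$. Dividing by the largest of the three distances gives
$$|g[x,y,z]|\le C+2|\bar\partial g(x)|/D.$$
Terms involving an insertion are thus bounded, since $\bar\partial g(z_k)=0$. Terms involving only screenings of type $i$ come from $\pm qT_i'$ by (2.5). They combine into first divided differences of $\partial g$, which are bounded.

Every other term is at most $C+C|\bar\partial g(x)|/|x-y|$, with $x,y$ of opposite types. It is $O(L)$ outside the set $|x-y|<|\bar\partial g(x)|/L$. Since $|\bar\partial g|\le Cd$, for large $L$ this set contains only nonreal pairs with $d(y)\asymp d(x)$. By (2.2) and Lemma 2.3(b) with $p=0$, the set contributes at most
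$$C\iint_{|x-y|<|\bar\partial g(x)|/L}\frac{|\bar\partial g(x)|}{|x-y|}\,\frac{d^2y\,d^2x}{d(x)^4}\le\frac CL\,\|\bar\partial g/d^2\|_{L^2}^2.\qquad∎$$

## 3. Descendant fields and Ward identities

### 3.1. Definition of the descendants and Stokes' formula

As in [CH], we correct the regularized descendant (2.4) by a total derivative localized near the insertion. We localize with a smooth function.

**Definition 3.1.** For $n\ge1$ and $f=(u-z_k)^{\sigma-1-n}$, the descendant $\mathcal L^{(k)}_{-n}$ (for $\mathsf D=T$) or $\mathcal W^{(k)}_{-n}$ (for $\mathsf D=W$) is
$$\lim_{\delta,\varepsilon\to0}\big([\operatorname{Res}_{z_k}f\mathsf D]+[\operatorname{Div}v^{\mathsf D}_{\chi_kf}]\big)=\lim_{\delta,\varepsilon\to0}[R^{\mathsf D}_{\chi_kf}].$$

If $n<\sigma$, then $\chi_kf$ is admissible and the limit is $\mathcal R^{\mathsf D}(\chi_kf)$. If $n\ge\sigma$, the rational function $f\mathsf D$ is $O(u^{-3})$ at infinity, so $R^{\mathsf D}_f=0$ by the residue theorem. The limit then exists and equals
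$$-\mathcal R^{\mathsf D}\big((1-\chi_k)f\big). \tag{3.1}$$

Let $\mathsf n$ be the outward unit normal of $\mathbb H_{\delta,\varepsilon}$, viewed as a complex number. Write $v(x)$ and $v(\bar x)$ for the velocities of the charges of $\mathbf x=(i,x)$, and put
$$\operatorname{Flux}v=\sum_{i}\Big(-\frac{\mu_{B,i}}2\int_{\partial\mathbb H_{\delta,\varepsilon}}[v(x)\bar{\mathsf n}+v(\bar x)\mathsf n]_{\mathbf x}\,|dx|+\sum_{z_k\in\mathbb R}\sum_\pm\pm\,\mu_i(x)[v(x)]_{\mathbf x}\Big|_{x=z_k\pm\varepsilon}\Big).$$

**Lemma 3.2.** *Fix the cutoffs. Give a charge of type $i$ at $x$ the velocity $v_i(x)+\sum_yv_i(x,y)$, where $y$ runs over the charges of type $\hat\imath$. Suppose that these functions are smooth, bounded with their derivatives, and compactly supported in $x$. Then $[\operatorname{Div}v]=\operatorname{Flux}v$.*

*Proof.* For $\rho>0$, with $J_\rho$ in place of $J$, the identity follows from (2.3), Lemma 2.1(b) and Stokes' formula. As $\rho\to0$, the flux converges by Section 2.1.3 and Lemma 2.3(a).

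In $\operatorname{Div}v$, two charges of the same type contribute $\gamma^2(v_a-v_b)k_\rho(x_b-x_a)$, whose kernel is bounded. Two charges $x,y$ of opposite types contribute $O\big((|x-y|+\rho)^{-1}\big)$. By (2.2) and Lemma 2.3(a), the region $|x-y|<\tau$ therefore contributes $O(\tau^{\gamma^2/2})$, uniformly in $\rho<\tau$. So the left side converges too. ∎

Poles of the velocity at the insertions are harmless here, since no screening comes near them at fixed cutoffs.

For a compact interval $I$ containing no insertion, the part of $\operatorname{Flux}v^{\mathsf D}_g$ carried by $I+\mathrm i\delta$ is
$$F^{\mathsf D}_I(g)=\sum_i\mu_{B,i}\int_I\Big[\frac{v^{\mathsf D}_g(x)-v^{\mathsf D}_g(\bar x)}{2\mathrm i}\Big]_{\mathbf x}ds,\qquad x=s+\mathrm i\delta.$$
From now on, fix $p\le1$ with $\frac2{2+\gamma^2}<p<\frac1{\gamma^2}$. This is possible because $\gamma^2<2$. Then $p>\frac12$, so $\xi>1$.

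### 3.2. Conformal Ward identities

Since $g(x)-g(\bar x)=O(\delta)$, Lemma 2.3(b) gives
$$F^T_I(g)=O(\delta^{\xi-1})\to0. \tag{3.2}$$
By Lemmas 2.2 and 3.2, $\mathcal R^T(g)=0$ for every admissible $g$ with compact support away from the insertions.

*Proof of (1.2).* Let $f=(u-t)^{1-n}$ and $g=(1-\chi_0)f-\sum_{k\ge1}f(z_k)\chi_k$. This function vanishes at every insertion, and the last term of (2.6) is zero. With (3.1) we obtain
$$\mathcal L^{(0)}_{-n}=-\sum_{k\ge1}\big(f(z_k)\,\mathcal L^{(k)}_{-1}+f'(z_k)\Delta_{\alpha_k}Z\big).$$

It remains to show that $\mathcal L^{(k)}_{-1}=\partial_{z_k}Z$ weakly. Differentiate the regularized correlation function at $\rho>0$. By Lemma 2.1(a), the vertex operator contributes $[\operatorname{Res}_{z_k}T]$. The excised disc or interval moves with $z_k$, and contributes the flux of $v^T_{\chi_k}$ through its edge.

Let $\rho\to0$ and apply Lemma 3.2. The weak derivative at fixed cutoffs is $[R^T_{\chi_k}]$ minus the flux through $\mathbb R+\mathrm i\delta$. That flux vanishes near $z_k$, where $\chi_k=1$, and tends to zero elsewhere by (3.2). All these limits are locally bounded in the positions, so they also hold in the sense of distributions. ∎

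### 3.3. Higher-spin Ward identities

Write $\mathfrak a=\mathfrak a_B+\mathfrak a_\partial$, where $\mathfrak a_B$ collects the terms of (1.4) that contain $\mu_{B,i}$. The first part comes from the flux through $\mathbb R+\mathrm i\delta$. The second comes from the singularity of $v^W_g$ when charges of opposite types meet.

**Lemma 3.3.** *As $\delta,\varepsilon\to0$, we have $F^W_I(g)\to0$ if $\mu_1=\mu_2=0$, and $F^W_I(g)\to\int_Ig\,\mathfrak a_B$ if $\gamma<1$.*

*Proof.* The part of the velocity that involves no other screening is smooth near $I$. It contributes $O(\delta^{\xi-1})$, as in (3.2). The rest is
$$\sum_i2\gamma(-1)^i\mu_{B,i}\int_Ids\int\nu(d\mathbf y)\,\Psi(\mathbf x,\mathbf y)\sum_{y'}\frac1{2\mathrm i}\Big(\frac{g(x)}{y'-x}-\frac{g(\bar x)}{y'-\bar x}\Big), \tag{3.3}$$
where $\mathbf y$ has type $\hat\imath$ and $y'$ runs over its charges. Let $K$ be a compact neighbourhood of $I$ in $\overline{\mathbb H}$ containing no insertion. For $y\notin K$ the last sum is $O(\delta)$, and by (2.2) the contribution is again $O(\delta^{\xi-1})$.

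For nonreal $y\in K$, the last sum is $O\big(\delta/(|x-y||x-\bar y|)\big)$. By Lemma 2.3(b), the integral over such $y$ is at most
$$C\delta^{\xi-1}\int_K(\operatorname{Im}y)^{\xi-2}\,|x-\bar y|^{2\gamma^2p^2-1}\,|x-y|^{-1}d^2y.$$
Since $\xi>1$, the region $|x-\bar y|\asymp2^{-j}$ contributes $O\big(2^{-j((2+\gamma^2)p-2)}\big)$ to this integral. This is summable in $j$, which proves the first claim.

Now let $\gamma<1$ and let $y\in K$ be real. The last sum in (3.3) is
$$\frac{g(s)\,\delta}{|x-y|^2}+O\Big(\frac{\delta}{|x-y|}\Big),\qquad\text{while}\qquad\Pi(\mathbf x,\mathbf y)=(2\delta)^{-\gamma^2}|x-y|^{\gamma^2}.$$
By Lemma 2.3(a), the error term contributes $O(\delta^{1-\gamma^2})$. In the main term put $y=s+\delta u$, and note that all powers of $\delta$ cancel. By Lemma 2.3(a) and (c), the integral over $y$ converges boundedly to
$$g(s)\mu_{\hat\imath}(s)U_i(s)\cdot2^{-\gamma^2}\int_{\mathbb R}(1+u^2)^{\gamma^2/2-1}du=\kappa\,g(s)\mu_{\hat\imath}(s)U_i(s).\qquad∎$$

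**Lemma 3.4.** *Fix the cutoffs. Let $g$ be compactly supported and admissible, except possibly for a pole at an insertion. If $\mu_1\mu_2\equiv0$, then $[\operatorname{Div}v^W_g]=\operatorname{Flux}v^W_g$. If $\gamma<1$, then*
$$[\operatorname{Div}v^W_g]=\operatorname{Flux}v^W_g+\int_{\mathbb R_\varepsilon}g\,\mathfrak a_\partial,$$
*where $\mathfrak a_\partial$ is computed with the cutoffs.*

*Proof.* In $v=v^W_g$, a charge $x$ of type $i$ and a charge $y$ of type $\hat\imath$ give each other the velocities
$$\frac{2\gamma(-1)^ig(x)}{x-y}\quad\text{at }x,\qquad\frac{2\gamma(-1)^ig(y)}{x-y}\quad\text{at }y.$$
Let $v^\tau$ be obtained by replacing $1/(x-y)$ with $k_\tau(x-y)$. Lemma 3.2 applies to $v^\tau$, and $\operatorname{Flux}v^\tau\to\operatorname{Flux}v$ as $\tau\to0$ by Lemma 2.3(a). It remains to find the limit of $[\operatorname{Div}(v-v^\tau)]$.

Put $\ell(u)=1/u-k_\tau(u)$. This function is supported in $|u|\le C\tau$, and satisfies $|\ell|\le C/|u|$ and $|\nabla\ell|\le C/|u|^2$.

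The terms of $\operatorname{Div}(v-v^\tau)$ that involve no third screening charge are $O(1/|x-y|)$, because the double poles carry the factor $g(x)-g(y)$. Charges $x,z$ of type $i$ and $y$ of type $\hat\imath$ contribute $2\gamma(-1)^i\mathcal K_\ell$, where
$$\mathcal K_\ell=\gamma^2\,\frac{g(x)\ell(x-y)-g(z)\ell(z-y)}{z-x}-\frac{\gamma^2}2g(y)\Big(\frac{\ell(x-y)}{z-y}+\frac{\ell(z-y)}{x-y}\Big).$$
Let $d_-\le d_+$ be the distances from $y$ to $x$ and $z$. Then $\mathcal K_\ell$ vanishes unless $d_-\le C\tau$, and $|\mathcal K_\ell|\le C/(d_-d_+)$. To see this, use the bound on $\nabla\ell$ if $|x-z|\le d_+/2$, and the bound on $\ell$ otherwise.

For small $\tau$, the closest two charges of opposite types are both nonreal or both real. We apply (2.2) and Lemma 2.3(a) to this pair.

- If it is nonreal, the terms are $O(d_-^{-2})$ and $\Psi^*\le Cd_-^{\gamma^2}$. The contribution is $O(\tau^{\gamma^2})$.
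- If it is real, and the third charge is absent or has $d_+\ge\min(\delta,\varepsilon)$, the terms are $O(d_-^{-1})$. The contribution is $O(\tau^{\gamma^2/2})$.

What is left are real triples in a single component of $\mathbb R_\varepsilon$, integrated against $-\frac12\mu_i^2\mu_{\hat\imath}\Psi\,dx\,dy\,dz$. This proves the first claim.

Let $\gamma<1$. On real triples $\mathcal K_\ell=-\gamma^2g[x,y,z]-\mathcal K_{k_\tau}$. The first term is bounded, and the second is $O(1/(\tau d_-))$ when $d_+\le\tau$. So the bound improves to
$$|\mathcal K_\ell|\le\frac{C\,\mathbf 1_{d_-\le C\tau}}{d_-(d_++\tau)}.$$

Replace $(x,z)$ by $(y+\tau x,y+\tau z)$. The factor $\Pi=|x-z|^{-\gamma^2}|xz|^{\gamma^2/2}$ is homogeneous of degree zero, and the rescaled bound is integrable against $\Pi\,dx\,dz$. By Lemma 2.3(a) and (c), the contribution converges to
$$-\gamma\,\Theta\sum_i(-1)^i\int_{\mathbb R_\varepsilon}g\,\mu_i^2\mu_{\hat\imath}U_i,\qquad\Theta=\iint_{\mathbb R^2}\big(k_1(z)\partial_x\Pi+k_1(x)\partial_z\Pi\big)dx\,dz. \tag{3.4}$$

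The integrand of $\Theta$ is the divergence of the vector field $(k_1(z)\Pi,\,k_1(x)\Pi)$. This field has no flux across the axes, where $\Pi=0$. It has none across the diagonal, where its normal component is $O(|x-z|^{1-\gamma^2})$. The four sides of a large square contribute equally, and in the limit
$$\Theta=4\int_0^1u^{\gamma^2/2-1}\big((1-u)^{-\gamma^2}-(1+u)^{-\gamma^2}\big)du=4\mathrm B\big(\tfrac{\gamma^2}2,1-\gamma^2\big)-2\mathrm B\big(\tfrac{\gamma^2}2,\tfrac{\gamma^2}2\big).$$
By the reflection formula for $\Gamma$,
$$\Theta=\frac{4\kappa}{\sin(\pi\gamma^2/2)}-4\kappa\cot\frac{\pi\gamma^2}2=4\kappa\tan\frac{\pi\gamma^2}4.$$
Hence (3.4) equals $\int_{\mathbb R_\varepsilon}g\,\mathfrak a_\partial$. ∎

Let $g$ be admissible, with compact support away from the insertions. For small cutoffs its flux is carried by $\mathbb R+\mathrm i\delta$. Lemmas 2.2, 3.3 and 3.4 therefore give
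$$\mathcal R^W(g)=0\ \text{ if }\mu_1=\mu_2=0,\qquad\mathcal R^W(g)=\int_{\mathbb R}g\,\mathfrak a\ \text{ if }\gamma<1. \tag{3.5}$$
In particular, when $\mu_1=\mu_2=0$, or when $\gamma<1$ and (1.1) holds, the $W$-descendants do not depend on the choice of the $\chi_k$.

*End of the proof of Theorem 1.1.* With $f=(u-t)^{2-n}$, put
$$g_n=(1-\chi_0)f-\sum_{k\ge1}\big(f(z_k)+f'(z_k)(u-z_k)\big)\chi_k,\qquad\mathfrak A_n=\lim_{m\to\infty}\mathcal R^W(\theta_mg_n). \tag{3.6}$$
The function $g_n$ vanishes to second order at every insertion. By (3.1) and (2.6), the limit $\mathfrak A_n$ exists and
$$\mathcal W^{(0)}_{-n}=-\sum_{k\ge1}\Big(f(z_k)\mathcal W^{(k)}_{-2}+f'(z_k)\mathcal W^{(k)}_{-1}+\tfrac12f''(z_k)w(\alpha_k)Z\Big)-\mathfrak A_n.$$
This is (1.3). Items 1 and 2 follow from (3.5), the improper integral being $\lim_m\int\theta_mg_n\mathfrak a$. ∎

### 3.4. Comparison with the descendants of Cerclé and Huguenin

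Fix $r>0$ such that the other insertions are at distance at least $2r$ from $t$. Let $\operatorname{Flux}_r$ be the part of the flux carried by the points $t\pm\varepsilon$ and the segment $(t-r,t+r)+\mathrm i\delta$. The remainder that [CH] extracts by Stokes' formula is $-\operatorname{Flux}_rv^{\mathsf D}_f$. Its descendant is thus
$$\lim_{\delta\to0}\lim_{\varepsilon\to0}\big([\operatorname{Res}_tf\mathsf D]+\operatorname{Flux}_rv^{\mathsf D}_f\big). \tag{3.7}$$

Indeed, $[v^T_f(x)]_{\mathbf x}=(x-t)^{1-n}\Psi(\mathbf x)$. In the notation of (3.3), $(-1)^i[v^W_f(x)]_{\mathbf x}$ equals
$$\Big(\frac{(n-2)q+2\langle\omega_{\hat\imath},\beta\rangle}{(x-t)^{n-1}}+\sum_{k\ge1}\frac{2\langle\omega_{\hat\imath},\alpha_k\rangle}{(x-t)^{n-2}(x-z_k)}\Big)\Psi(\mathbf x)+\int\sum_{y'}\frac{2\gamma\,\Psi(\mathbf x,\mathbf y)\,\nu(d\mathbf y)}{(x-t)^{n-2}(y'-x)}.$$
These are the functions whose derivatives are integrated in [CH, Sections 3.2 and 3.3].

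For $W_{-1}$, [CH] writes a shortened remainder, and it does not spell out the bulk case. We take the general prescription (3.7) at every level and every insertion, with the flux through the excised circle at a bulk point. The counterexample does not depend on these two conventions.

*Proof of Theorem 1.2.* For $\mathsf D=T$, and for $\mathsf D=W$ when $\mu_1\mu_2\equiv0$, Lemmas 3.2 and 3.4 give $[\operatorname{Div}v^{\mathsf D}_{\chi_0f}]=\operatorname{Flux}v^{\mathsf D}_{\chi_0f}$. Since $\chi_0=1$ near $t$, this differs from $\operatorname{Flux}_rv^{\mathsf D}_f$ by finitely many terms $F^{\mathsf D}_I$. These tend to zero for $T$ by (3.2), and for $W$ when $\mu_1=\mu_2=0$ by Lemma 3.3. The same argument applies at the other real insertions, and at bulk points the two fluxes are equal. This proves the first assertion.

Now let $\gamma<1$, $M=0$, $\mu_1=0$ and $\mu_2>0$. The Seiberg bounds can be met, for instance with $N=2$, both bulk weights equal to $\frac34Q$, and $\beta=0$. Here
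$$\mathfrak a=\mathfrak a_B=-2\gamma\kappa\,\mu_{B,1}\mu_2\,U_1,$$
and $U_1>0$ by (2.1) and (G1). By Lemma 3.3, the limit (3.7) for $W$ exists and equals
$$\widetilde{\mathcal W}_{-n}=\mathcal W^{(0)}_{-n}+\int_{\mathbb R}(\mathbf 1_{|s-t|<r}-\chi_0)f\,\mathfrak a.$$

Since $M=0$, we have $g_n=(1-\chi_0)f$ on $\mathbb R$. For even $n$ the function $g_n\mathfrak a$ has constant sign, so its improper integral converges absolutely. Let $\Sigma_n$ be the sum over $k$ in (1.3). Then
$$\widetilde{\mathcal W}_{-n}=\Sigma_n+2\gamma\kappa\,\mu_{B,1}\mu_2\int_{|s-t|>r}\frac{U_1(s)}{(s-t)^{n-2}}\,ds.$$

For even $n$, the last term is at least $c\,(3r/2)^{-n}$ with $c>0$. Any sum of the form $\Sigma_n$ is $O(n^2(2r)^{-n})$, whatever the values of $\mathcal W^{(k)}_{-1}$ and $\mathcal W^{(k)}_{-2}$. So for large even $n$, $\widetilde{\mathcal W}_{-n}$ is not such a sum. ∎

The step of [CH] that fails is at the end of its Section 3.3.2, where the flux through $\mathbb R+\mathrm i\delta$ away from the insertions is said to vanish by fusion asymptotics. By Lemma 3.3, this flux converges to $\int g\,\mathfrak a_B$.

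**Remark 3.5.** The following consistency check on a Coulomb gas integral is not used in the proofs. Put a single insertion of weight $\alpha=Q-\frac32\gamma\omega_1$ at the centre of the unit disc $\mathbb D$, so that $w(\alpha)=-\gamma^3/4\neq0$. The neutral term of order $\mu_{B,1}\mu_2$ is
$$\int_{\mathbb D}\int_{\partial\mathbb D}|x|^{\gamma^2/2-2}(1-|x|^2)^{-\gamma^2}|x-y|^{\gamma^2}\,|dy|\,d^2x.$$
In half-plane coordinates, with the insertion at $\mathrm i$, the residue theorem for $g=(1+u^2)^2$ reads $8w(\alpha)Z=\int g\,\mathfrak a$. Without the anomaly the integral above would have to vanish, yet for $\gamma<1$ it is finite and positive. Formula (1.4) predicts the value $8\pi\kappa/\gamma^2$, which is also what Dixon's ${}_3F_2$ summation gives.
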